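# Soundness of Higher-Order Probabilistic Program Logics from Tonelli's Theorem

Claude

*Autonomous unpublished manuscript*

### A Direct Proof for PPV in Quasi-Borel Spaces

**Abstract.** The framework PPV of Sato, Aguirre, Barthe, Gaboardi, Garg and Hsu consists of three logics for higher-order programs with continuous sampling and conditioning. Its main theorem is that these logics are sound in quasi-Borel spaces. The original argument imports a commutative strong monad of measures and the synthetic measure theory built on it.

In this paper, we prove the same theorem, for the same model, without these imports. We identify a measure with its integration functional and use sample spaces only to certify that a functional is a measure. The model then needs two short lemmas about measures, and each axiom is a one-line calculation. The proof assumes only textbook facts about Borel spaces and Lebesgue integration.

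## 1 Introduction

A logic for probabilistic programs lets its users ignore measure theory, because the soundness proof has dealt with it once and for all. Three language features determine what that proof must do:

- *sampling*: sequencing must preserve measures and obey the monad laws, and independent samples must commute;
- *conditioning*: reweighting can produce measures that are not even σ-finite, and the laws must hold for these too;
- *higher-order functions*: the operations must behave well in function-valued parameters, although measurable spaces lack function spaces [Aumann 1961].

Sato et al. [2019] treat all three features in PPV, which comprises an assertion logic PL, a unary logic UPL and a relational logic RPL. Their Theorem 7.4 states that PL is sound in quasi-Borel spaces, and soundness of UPL and RPL follows from it.

The difficulty lies in the results that their proof takes from Ścibior et al. [2018]. There, a measure is an equivalence class of random variables on σ-finite sample spaces, and sequencing is defined on representatives. One needs to know that this is well defined, that it gives a commutative strong monad $\mathfrak M$ with $\mathfrak M1\cong[0,\infty]$, and that this monad models synthetic measure theory.

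**Our work:** We give a proof in which none of these is a prerequisite. It is:

- *direct*: the operations are defined on integration functionals, so they involve no choice of representatives, and their laws follow by unfolding.
- *elementary*: closure under sequencing comes from reading a subset of $(\mathbb R\times\Omega)\times\Omega'$ as a subset of $\mathbb R\times(\Omega\times\Omega')$ and applying Tonelli's theorem. We use no s-finite kernels, randomization lemma or factorization of monads.
- *faithful*: it covers the original model at every type, with infinite measures, conditioning, terminating recursion and unrestricted quantifiers.

The theorem and the model are not ours, and treating measures as functionals is an old idea. The closest use of it is by Vákár et al. [2019]. Our contribution is the shorter proof obtained by combining that idea with the variable sample spaces of Ścibior et al. Section 7 compares the arguments.

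## 2 The Proof by Example

Write $\mu(f)$ for the integral of $f\ge0$ against $\mu$, and abbreviate $\mu(\lambda x.\,u)$ to $\mu_x[u]$.

**Sequencing.** We will define
$$\mathrm{bind}(\mu,k)(f)=\mu_x[k(x)(f)].$$
Both ways of bracketing $\mu$, $k$ and a further continuation $l$ then send $f$ to $\mu_x[k(x)_y[l(y)(f)]]$. This proves associativity.

**Conditioning.** The posterior of $\mu$ under a likelihood $w$ will be the functional
$$f\mapsto \mu(w)^{-1}\mu(wf).$$
Multiplying $w$ by a finite positive constant does not change it, which is one of the axioms. For indicator functions $w$ and $f$, the formula is the rule [Bayes] of PPV.

What remains is to show that such formulas produce measures, uniformly in their parameters. This is Lemma 6.5.

## 3 HPProg and PL

We recall the system of Sato et al. The types of the language HPProg are
$$\tau::=\mathtt{unit}\mid\mathtt{bool}\mid\mathtt{nat}\mid\mathtt{real}\mid\mathtt{pReal}\mid\tau\times\tau\mid\mathtt{list}(\tau)\mid\tau\to\tau\mid M[\tau].$$
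A type is *basic* if it contains neither $\to$ nor $M$. Terms are simply typed λ-terms with pairs, constructors, case analysis, recursion, constants, and primitives denoting Borel maps between basic types. They also include the distributions $\mathtt{Uniform}$, $\mathtt{Bern}$ and $\mathtt{Gauss}$, and term formers of the following arities:
$$\begin{array}{ll}
\mathtt{return}:\tau\to M[\tau] & \mathbb E:M[\tau]\times(\tau\to\mathtt{pReal})\to\mathtt{pReal}\\
\mathtt{bind}:M[\tau]\times(\tau\to M[\sigma])\to M[\sigma]\quad & \mathtt{scale}:M[\tau]\times(\tau\to\mathtt{pReal})\to M[\tau]\\
\mathtt{query}:M[\tau]\times(\tau\to\mathtt{pReal})\to M[\tau] & \mathtt{normalize}:M[\tau]\to M[\tau].
\end{array}$$
PPV reserves the right column for assertions, but we allow it everywhere. The product $d\otimes d'$ abbreviates $\mathtt{bind}\ d\ (\lambda x.\,\mathtt{bind}\ d'\ (\lambda y.\,\mathtt{return}\langle x,y\rangle))$.

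In $\mathtt{letrec}\ f\,x=e$, the argument is a natural number or a list, and its size $|x|$ is its value or its length. PPV assumes a termination criterion that confines recursive calls to smaller arguments. That is, the value of $e$ at $x$ depends on $f$ only through its values on arguments of size less than $|x|$.

Formulas are built from $t=u$ and $t<u$ by the propositional connectives and by quantifiers over arbitrary types. Judgments $\Gamma\mid\Psi\vdash_{\rm PL}\phi$ are derived from:

- natural deduction and substitution of equals;
- conversion (β-reduction, reduction of cases, unfolding of recursion), extensionality and the monad laws;
- ordinary and strong induction, and injectivity and disjointness of constructors;
- the axioms of Section 4.

Sato et al. print a selection of their rules. For the standard ones they omit, in all three logics, we follow Aguirre et al. [2017], on whose systems PPV is based. Any further formulas true in the model, such as facts of arithmetic or identities for particular distributions, may be added as axioms.

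## 4 Axioms and Equations

These are axioms (3)–(15) of Sato et al., in order and with the usual freshness conditions. In (A3) and (A4), all expectations are over $x\sim d$, and $x$ is not free in $c$.

$$\begin{array}{ll}
\text{(A1)} & \mathtt{bind}\ d\ (\lambda x.\,\mathtt{bind}\ d'\ (\lambda y.\,k\,x\,y))=\mathtt{bind}\ d'\ (\lambda y.\,\mathtt{bind}\ d\ (\lambda x.\,k\,x\,y))\\
\text{(A2)} & (\forall x.\ t\ge0)\implies\mathbb E_{x\sim d}[t]\ge0\\
\text{(A3)} & \mathbb E[c*t]=c*\mathbb E[t],\qquad \mathbb E[t+u]=\mathbb E[t]+\mathbb E[u]\\
\text{(A4)} & \mathbb E[t*u]^2\le\mathbb E[t^2]*\mathbb E[u^2]\\
\text{(A5)} & \mathbb E_{x\sim\mathtt{bind}\,d\,(\lambda y.\mathtt{return}\,u)}[t]=\mathbb E_{y\sim d}[t[u/x]]\\
\text{(A6)} & \mathbb E_{x\sim d}[h\,x*w\,x]=\mathbb E_{x\sim\mathtt{scale}(d,w)}[h\,x]\\
\text{(A7)} & \mathtt{scale}(\mathtt{scale}(d,v),w)=\mathtt{scale}(d,\lambda x.\,v\,x*w\,x),\qquad \mathtt{scale}(d,\lambda\_.1)=d\\
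\text{(A8)} & \mathtt{bind}\ \mathtt{scale}(d,w)\ k=\mathtt{bind}\ d\ (\lambda x.\,\mathtt{scale}(k\,x,\lambda\_.\,w\,x))\\
\text{(A9)} & \mathtt{scale}(d,v)\otimes\mathtt{scale}(d',w)=\mathtt{scale}(d\otimes d',\lambda z.\,v(\pi_1z)*w(\pi_2z))\\
\text{(A10)} & \mathbb E_{y\sim d}[1]<\infty\implies\mathtt{bind}\ d'\ (\lambda\_.\,d)=\mathtt{scale}(d,\lambda\_.\,\mathbb E_{y\sim d'}[1])\\
\text{(A11)} & \mathtt{query}(d,w)=\mathtt{normalize}(\mathtt{scale}(d,w))\\
\text{(A12)} & \mathtt{normalize}(d)=\mathtt{scale}(d,\lambda\_.\,1/\mathbb E_{x\sim d}[1])\\
\text{(A13)} & 0<c<\infty\implies\mathtt{normalize}(\mathtt{scale}(d,w))=\mathtt{normalize}(\mathtt{scale}(d,\lambda x.\,c*w\,x))
\end{array}$$

Arithmetic in $[0,\infty]$ uses $0\cdot\infty=0$, $1/0=\infty$ and $1/\infty=0$. In (A9) we have corrected an ill-typed misprint: the original has a weight in place of $d'$ on the right.

**Remark:** Sato et al. define the expectation of a signed $t$ as the partial expression $\mathbb E[t^+]-\mathbb E[t^-]$. Signed instances of the axioms are therefore asserted only where they are defined. Formally, they carry the hypothesis $\mathbb E[|t|]<\infty$ for each signed integrand $t$, and subtraction takes an arbitrary fixed value at infinite arguments. The proof is the same if one admits the values $\pm\infty$ and excludes only $\infty-\infty$.

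Some such proviso is necessary. If expectation were total and real-valued, (A2) and (A3) would give
$$\mathbb E_{x\sim\mathtt{Uniform}(0,1)}[1/x]\ \ge\ \int_0^1\min(1/x,n)\,dx=1+\log n\qquad\text{for every }n\geq 1.$$
Expectations of $\mathtt{pReal}$-valued functions need no proviso.

## 5 Unary/Relational Logic

The logics UPL and RPL organize proofs around the syntax of one or two programs. Their assertions refer to these programs through the variables $\mathbf r$, or $\mathbf r_1$ and $\mathbf r_2$.

**Theorem 5.1 (Equi-derivability).** *For well-typed programs and assertions:*

1. *$\Gamma\mid\Psi\vdash_{\rm UPL}e:\tau\mid\phi$ is derivable iff $\Gamma\mid\Psi\vdash_{\rm PL}\phi[e/\mathbf r]$ is.*
2. *$\Gamma\mid\Psi\vdash_{\rm RPL}e_1:\tau_1\sim e_2:\tau_2\mid\phi$ is derivable iff $\Gamma\mid\Psi\vdash_{\rm PL}\phi[e_1/\mathbf r_1,e_2/\mathbf r_2]$ is.*

We use this syntactic fact only for Corollary 6.9. Appendix B proves it by the argument of Aguirre et al. [2017], which we do not claim to improve.

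## 6 Semantics

### 6.1 Background

Besides positivity, linearity, monotone convergence and the Cauchy–Schwarz inequality for the Lebesgue integral, we use two classical facts.

**(B)** Standard Borel spaces are closed under finite products, countable disjoint unions and Borel subsets. Every nonempty standard Borel space $S$ admits Borel maps $i:S\to\mathbb R$ and $p:\mathbb R\to S$ with $p\circ i=\mathrm{id}$ [Kechris 1995, §§12, 13, 15].

**(T)** Let $g:\Omega\times\Omega'\to[0,\infty]$ be measurable and let $\nu'$ be σ-finite on $\Omega'$. Then $\omega\mapsto\int g(\omega,\omega')\,d\nu'(\omega')$ is measurable. If $\nu$ is σ-finite on $\Omega$, then $\nu\otimes\nu'$ is σ-finite, and both iterated integrals of $g$ equal $\int g\,d(\nu\otimes\nu')$. This is Tonelli's theorem [Folland 1999, §2.5].

**Quasi-Borel spaces.**

**Definition 6.1 (Heunen et al. [2017]).** A *quasi-Borel space* is a set $X$ with a set $M_X$ of maps $\mathbb R\to X$, its *random elements*, such that:

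- (Q1) constant maps belong to $M_X$;
- (Q2) $M_X$ is closed under precomposition with Borel maps $\mathbb R\to\mathbb R$;
- (Q3) $M_X$ is closed under *gluing*: it contains any map that agrees with some member of $M_X$ on each part of a countable Borel partition of $\mathbb R$.

A *morphism* is a map that sends random elements to random elements by composition.

We use the following spaces.

- The random elements of a standard Borel space are the Borel maps from $\mathbb R$.
- Those of $X\times Y$ are the pairs of random elements.
- Those of the list space $\coprod_nX^n$ are the gluings of random elements of the spaces $X^n$.
- The space $Y^X$ consists of the morphisms $X\to Y$. A map $K:\mathbb R\to Y^X$ is random if $r\mapsto K(h(r))(\alpha(r))$ is random for all Borel $h:\mathbb R\to\mathbb R$ and all $\alpha\in M_X$.

For standard Borel components, products and lists have exactly the usual Borel maps as random elements.

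**Lemma 6.2 (Pure Constructions; Heunen et al. [2017]).**

1. *The morphisms between standard Borel spaces are the Borel maps. The morphisms $\mathbb R\to X$ are the random elements.*
2. *A map from a standard Borel space is a morphism if it is one on each part of a countable Borel partition. If $n:Z\to\mathbb N$ and $f_0,f_1,\ldots:Z\to X$ are morphisms, so is $z\mapsto f_{n(z)}(z)$.*
3. *The spaces above are quasi-Borel spaces. Constants, projections, evaluation and the list operations are morphisms. Morphisms are closed under composition, pairing and currying.*

Appendix A gives the short verification. Consequently, any map written from morphisms by λ-abstraction, application, tuples and case analysis is a morphism. We use this freely.

**Measures as functionals.** Put $W=[0,\infty]$. A *functional* on $X$ is an arbitrary function $W^X\to W$. For $D\subseteq S\times\Omega$, write $D_s=\{\omega:(s,\omega)\in D\}$.

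**Definition 6.3.** Let $m$ be a family of functionals on $X$ indexed by a standard Borel space $S$. A *presentation* $(\Omega,\nu,D,a)$ of $m$ consists of a σ-finite measure $\nu$ on a standard Borel space $\Omega$, a Borel set $D\subseteq S\times\Omega$, and a morphism $a:D\to X$, such that
$$m(s)(f)=\int_{D_s}f(a(s,\omega))\,d\nu(\omega)\qquad(s\in S,\ f\in W^X).$$
The set $\mathfrak MX$ consists of the functionals that have a presentation over the one-point space $1$. Its random elements are the families that have a presentation over $\mathbb R$.

This is the space of Sato et al. [2019, Definitions 7.2 and 7.3]. They take triples $(\Omega,a,\nu)$ modulo equality of all integrals, and we name each class by its integration functional. Their random elements are then exactly our families presented over $\mathbb R$. Testing against real-valued or $W$-valued morphisms gives the same classes, by monotone convergence and the splitting into positive and negative parts.

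**Lemma 6.4 (Presentations).** *$\mathfrak MX$ is a quasi-Borel space, and every morphism from a standard Borel space to $\mathfrak MX$ has a presentation.*

*Proof.* If $(\Omega,\nu,D,a)$ presents $m$ over $S$ and $h:T\to S$ is Borel, then $m\circ h$ is presented by
$$\big(\Omega,\ \nu,\ (h\times\mathrm{id})^{-1}D,\ a\circ(h\times\mathrm{id})\big).$$
Reindexing in this way along maps $1\to S$ shows that presented families take values in $\mathfrak MX$. Reindexing along $\mathbb R\to1$ and $\mathbb R\to\mathbb R$ gives (Q1) and (Q2).

For (Q3), let $(S_j)$ be a countable Borel partition of $\mathbb R$, and let $(\Omega_j,\nu_j,D_j,a_j)$ present $m_j$. Take the disjoint union of the measure spaces $(\Omega_j,\nu_j)$, which is σ-finite. Put $D=\bigcup_j\big(D_j\cap(S_j\times\Omega_j)\big)$, and let $a$ be $a_j$ on the $j$-th part. This is a morphism by Lemma 6.2(2). For $r\in S_j$ we have $D_r=(D_j)_r$, so these data present the glued family.

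Finally, let $m:S\to\mathfrak MX$ be a morphism. If $S$ is empty, take $D$ empty. Otherwise take $i$ and $p$ from (B). The family $m\circ p$ is random, hence presented, and so is its reindexing $m=(m\circ p)\circ i$. ∎

**Lemma 6.5 (Closure).** *The following are morphisms:*

1. *integration $\mathfrak MX\times W^X\to W$, given by $(\mu,f)\mapsto\mu(f)$;*
2. *weighted points $W\times X\to\mathfrak MX$, given by $(c,x)\mapsto c\delta_x:=\lambda f.\ c\,f(x)$;*
3. *$\mathrm{bind}:\mathfrak MX\times(\mathfrak MY)^X\to\mathfrak MY$, given by $(\mu,k)\mapsto\lambda f.\ \mu_x[k(x)(f)]$.*

*Proof.* We check that random elements are sent to random elements. In (1) and (3), let $m$ be a random element of $\mathfrak MX$, presented by $(\Omega,\nu,D,a)$.

(1) Let $F$ be random in $W^X$. The map $(r,\omega)\mapsto F(r)(a(r,\omega))$ is a morphism $D\to W$, hence Borel. Extend it by zero. Its integral over $\omega$ is $m(r)(F(r))$, which is Borel in $r$ by (T).

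(2) Let $(c,x)$ be random in $W\times X$. The family $r\mapsto c(r)\delta_{x(r)}$ is presented by Lebesgue measure on $\mathbb R$, the Borel set $\{(r,t):0<t<c(r)\}$, and the map $(r,t)\mapsto x(r)$.

(3) The formula makes sense because $x\mapsto k(x)(f)$ is a morphism by (1). Let $K$ be random in $(\mathfrak MY)^X$. Then $(r,\omega)\mapsto K(r)(a(r,\omega))$ is a morphism $D\to\mathfrak MY$. By Lemma 6.4 it has a presentation $(\Omega',\nu',E,b)$, where
$$E\subseteq D\times\Omega'\subseteq\mathbb R\times(\Omega\times\Omega').$$
By (T),
$$\mathrm{bind}(m(r),K(r))(f)=\int_{D_r}\int_{E_{(r,\omega)}}f(b(r,\omega,\omega'))\,d\nu'\,d\nu=\int_{E_r}f(b(r,\omega,\omega'))\,d(\nu\otimes\nu').$$
So $(\Omega\times\Omega',\nu\otimes\nu',E,b)$ presents the resulting family. Taking $m$ and $K$ constant shows in particular that bind takes values in $\mathfrak MY$. ∎

### 6.2 Semantics for PPV

The types $\mathtt{unit},\mathtt{bool},\mathtt{nat},\mathtt{real},\mathtt{pReal}$ denote $1,2,\mathbb N,\mathbb R,W$. Products, lists and function types denote the spaces above, and $[\![M[\tau]]\!]=\mathfrak M[\![\tau]\!]$. All these spaces are nonempty.

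We interpret $\mathbb E$ by integration and $\mathtt{bind}$ by bind, and set
$$\begin{array}{ll}
\mathrm{return}(x)=1\delta_x, & \mathrm{normalize}(\mu)=\mathrm{scale}(\mu,\lambda\_.\,1/\mu(1)),\\
\mathrm{scale}(\mu,w)=\mathrm{bind}(\mu,\lambda x.\,w(x)\delta_x),\qquad & \mathrm{query}(\mu,w)=\mathrm{normalize}(\mathrm{scale}(\mu,w)).
\end{array}$$
These are morphisms by Lemma 6.5. So are the primitive distributions, which scale Lebesgue measure, or counting measure on $2$, by a density that is jointly Borel in its argument and parameters.

Every $\mu\in\mathfrak MX$ is an integral, so it is homogeneous:
$$\mu(cf)=c\,\mu(f)\qquad(c\in W).\tag{H}$$
The case $c=\infty$ follows by monotone convergence. Unfolding the definitions now gives
$$\mathrm{return}(x)(f)=f(x),\qquad\mathrm{scale}(\mu,w)(f)=\mu(wf),\qquad\mathrm{normalize}(\mu)(f)=\mu(1)^{-1}\mu(f).\tag{U}$$

These are the operations of Sato et al. Their unit is the point mass, their expectation is the integral, and their scale and query are the same composites. Their Kleisli lifting is represented by the restricted product measure in the proof of Lemma 6.5(3), so its functional is our bind. Their strength only passes the environment to the continuation. Their normalization is zero when the mass is $0$ or $\infty$. So is ours, since $\mu(1)=0$ forces $\mu=0$, and $1/\infty=0$.

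**Lemma 6.6 (Terms).** *Every term $\Gamma\vdash t:\tau$ denotes a morphism $[\![\Gamma]\!]\to[\![\tau]\!]$, and $[\![t[u/x]]\!](\gamma)=[\![t]\!](\gamma,[\![u]\!](\gamma))$.*

*Proof.* We argue by induction on $t$, giving the pure constructs their set-theoretic meaning. Lemmas 6.2 and 6.5 cover every case except $\mathtt{letrec}\ f\,x=e$.

For that case, put $F(\gamma,g)=\lambda x.\,[\![e]\!](\gamma,g,x)$. Choose a point $y_0$ of the result type and define morphisms
$$g_0(\gamma)=\lambda\_.\,y_0,\qquad g_{n+1}(\gamma)=F(\gamma,g_n(\gamma)).$$
By the termination condition and induction on $n$, the functions $g_n(\gamma)$ and $g_{n+1}(\gamma)$ agree on arguments of size less than $n$.

Define $g(\gamma)(x)=g_{|x|+1}(\gamma)(x)$. This is a morphism by Lemma 6.2(2), and $g(\gamma)$ agrees with $g_n(\gamma)$ on arguments of size less than $n$. Hence
$$F(\gamma,g(\gamma))(x)=F(\gamma,g_{|x|}(\gamma))(x)=g(\gamma)(x).$$
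Any two fixed points agree, by induction on size. Thus $g(\gamma)$ is the unique fixed point, and it is the meaning of the recursive definition.

The substitution equation follows by the same induction on $t$. For recursion, its two sides solve the same fixed-point equation. ∎

### 6.3 Soundness

A formula $\phi$ in context $\Gamma$ denotes the set $(\!|\phi|\!)\subseteq[\![\Gamma]\!]$ of environments in which it is true. Connectives have their ordinary meaning, and quantifiers range over all of $[\![\tau]\!]$. No measurability is required of this set. Lemma 6.6 and induction on $\phi$ give
$$\gamma\in(\!|\phi[t/x]|\!)\iff(\gamma,[\![t]\!](\gamma))\in(\!|\phi|\!).\tag{S}$$

**Lemma 6.7 (Axioms).** *The monad laws and (A1)–(A13) are true in every environment.*

*Proof.* Fix an environment. Let $\mu,\mu'$ be the values of $d,d'$, and let the other letters also stand for their values. Write $\mu(f)=\int_Df\circ a\,d\nu$ and $\mu'(f)=\int_{D'}f\circ a'\,d\nu'$.

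*Expectations.* Axioms (A2)–(A4) are positivity, linearity and Cauchy–Schwarz for the $\nu$-integrals of the Borel functions $t\circ a$ and $u\circ a$. By (U), both sides of (A5) equal $\mu_y[t(u(y))]$, and both sides of (A6) equal $\mu(hw)$. For signed integrands, apply these two identities to the positive and negative parts.

*Commutativity.* Two measures are equal when they agree at every $f$. At $f$, the two sides of (A1) are the two iterated integrals of
$$(\omega,\omega')\mapsto k(a(\omega))(a'(\omega'))(f).$$
This is a morphism $D\times D'\to W$ by Lemma 6.5(1), hence Borel. The two integrals agree by (T).

*The remaining equations.* Evaluate both sides at $f$ using (U) and the definition of bind, and move constant factors using (H). The results are as follows.

| Equation | Value of both sides at $f$ |
|---|---|
| $\mathrm{bind}(\mathrm{return}(x),k)=k(x)$ | $k(x)(f)$ |
| $\mathrm{bind}(\mu,\mathrm{return})=\mu$ | $\mu(f)$ |
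| associativity of bind | $\mu_x[k(x)_y[l(y)(f)]]$ |
| (A7) | $\mu(vwf)$ and $\mu(f)$, respectively |
| (A8) | $\mu_x[w(x)\cdot k(x)(f)]$ |
| (A9) | $\mu_x[\mu'_y[v(x)\,w(y)\,f(x,y)]]$ |
| (A10) | $\mu'(1)\,\mu(f)$ |
| (A11), (A13) | $\mu(w)^{-1}\mu(wf)$ |
| (A12) | $\mu(1)^{-1}\mu(f)$ |

For (A13) we also use $(cz)^{-1}c=z^{-1}$, which holds for $0<c<\infty$ and every $z\in[0,\infty]$. ∎

The objects of the category $\mathbf{Pred}(\mathbf{QBS})$ are pairs $(X,P)$, where $P$ is any subset of the quasi-Borel space $X$. Its arrows $(X,P)\to(Y,Q)$ are the morphisms $X\to Y$ that map $P$ into $Q$. We can now prove Theorem 7.4 of Sato et al.

**Theorem 6.8 (PL Soundness).** *Suppose that $\Gamma\mid\Psi\vdash_{\rm PL}\phi$ is derivable, and put $P=\bigcap_{\psi\in\Psi}(\!|\psi|\!)$. Then $P\subseteq(\!|\phi|\!)$. Equivalently, the identity is an arrow $([\![\Gamma]\!],P)\to([\![\Gamma]\!],(\!|\phi|\!))$ of $\mathbf{Pred}(\mathbf{QBS})$.*

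*Proof.* We argue by induction on the derivation.

- The propositional rules preserve ordinary truth. By (S), so do the quantifier rules and substitution of equals.
- Conversion preserves meaning. For β-reduction and reduction of cases this is the substitution equation of Lemma 6.6. For recursion it is the fixed-point equation.
- Extensionality holds because elements of function and product types are actual functions and pairs.
- The induction and constructor rules hold because the data types denote the actual booleans, natural numbers and finite lists.
- The remaining axioms are true by Lemma 6.7. ∎

**Corollary 6.9 (UPL and RPL Soundness).** *Let $P=\bigcap_{\psi\in\Psi}(\!|\psi|\!)$.*

1. *If $\Gamma\mid\Psi\vdash_{\rm UPL}e:\tau\mid\phi$, then $\langle\mathrm{id},[\![e]\!]\rangle$ is an arrow $([\![\Gamma]\!],P)\to([\![\Gamma,\mathbf r:\tau]\!],(\!|\phi|\!))$.*
2. *If $\Gamma\mid\Psi\vdash_{\rm RPL}e_1:\tau_1\sim e_2:\tau_2\mid\phi$, then $\langle\mathrm{id},[\![e_1]\!],[\![e_2]\!]\rangle$ is an arrow $([\![\Gamma]\!],P)\to([\![\Gamma,\mathbf r_1:\tau_1,\mathbf r_2:\tau_2]\!],(\!|\phi|\!))$.*

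*Proof.* These maps are morphisms by Lemma 6.6. They send $P$ into $(\!|\phi|\!)$ by Theorem 5.1, Theorem 6.8 and (S). ∎

## 7 Related Work

**Semantics of probabilistic programs.** Quasi-Borel spaces are due to Heunen et al. [2017]. The space $\mathfrak MX$ and the restricted product measure in Lemma 6.5(3) are due to Ścibior et al. [2018]. In their construction that measure *defines* sequencing, so its independence of choices and its laws require proof. Here it is only a witness that a functional, already defined, is a measure. We never compare two witnesses, and we do not need the model to satisfy the axioms of synthetic measure theory [Kock 2012].

Interpreting programs as expectation functionals is well established [Ramsey and Pfeffer 2002; Audebaud and Paulin-Mohring 2009]. The work closest to ours is that of Vákár et al. [2019], from which we take the idea of inheriting the monad laws from continuations in a quasi-Borel setting. They factor an expectation operator from randomizations on a fixed sample space into the continuation monad. Huot et al. [2023] adapt the same method.

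That method needs operations on randomizations, a measure-preserving way to split the sample space in two, and a factorization result. Letting the sample space grow from $\Omega$ to $\Omega\times\Omega'$, and checking closure directly, removes all three. In particular, we never transport a measure along the retraction in (B). Their models also support general recursion, which PPV does not have and we do not treat.

Another route uses s-finite kernels, with their own composition and Fubini theorems [Staton 2017; Vákár and Ong 2018]. Hirata et al. [2023] build an s-finite measure monad on quasi-Borel spaces in Isabelle/HOL on this basis. We need no theory of kernels, because we integrate only on σ-finite sample spaces. Representing a weight by the length of an interval, as in Lemma 6.5(2), is a familiar device in this literature.

**Verification of probabilistic programs.** The logics, axioms and soundness statement are those of Sato et al. [2019]. Hirata et al. [2022] mechanize a core of PPV over the probability monad and make integrability explicit, as we do in Section 4. The set-theoretic treatment of the logical rules and the proof of equi-derivability follow Aguirre et al. [2017].

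## 8 Conclusion

The soundness of PPV rests on three operations being morphisms: integration, weighted points and sequencing. When measures are named by their integrals, each has a short proof from a presentation. All other probabilistic constructs are composites of these three, and the axioms reduce to ordinary facts about Lebesgue integrals.

## A Proofs on Pure Constructions

*Proof of Lemma 6.2.* (1) Borel maps are morphisms because Borel maps compose. A morphism $f$ between nonempty standard Borel spaces equals $(f\circ p)\circ i$, so it is Borel. The empty case is trivial. Random elements are morphisms by (Q2), and the converse follows by composing with $\mathrm{id}_{\mathbb R}$.

(2) Let $f$ be a morphism on each nonempty part $S_j$ of $S$, and let $h:\mathbb R\to S$ be Borel. Changing $h$ to a constant outside $h^{-1}(S_j)$ gives a Borel map $h_j:\mathbb R\to S_j$. Then $f\circ h$ is glued from the random elements $f\circ h_j$ along the sets $h^{-1}(S_j)$. For the second claim, given $\gamma\in M_Z$, glue the maps $f_j\circ\gamma$ along the level sets of $n\circ\gamma$.

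(3) Constants and composition are immediate, and all claims about products hold componentwise.

For lists, (Q1)–(Q3) hold because countable Borel partitions can be pulled back and refined. On each part of the partition defining a random list, length is constant. On that part, cons, head and tail (with defaults on the empty list) are tuples of projections or constants. By gluing, they are morphisms. Case analysis is then an instance of (2).

For $Y^X$, conditions (Q1) and (Q2) are immediate from the definition. If $K$ is glued from the $K_j$ along the sets $S_j$, then $r\mapsto K(h(r))(\alpha(r))$ is glued from the corresponding maps for $K_j$ along the sets $h^{-1}(S_j)$. This gives (Q3). Taking $h=\mathrm{id}$ shows that evaluation is a morphism.

Finally, let $f:Z\times X\to Y$ be a morphism. Each $f(z,-)$ is a morphism by (Q1). For $\gamma\in M_Z$, the map $r\mapsto f(\gamma(h(r)),\alpha(r))$ is random by (Q2). So the currying of $f$ is a morphism. ∎

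## B Proofs on the Unary and Relational Logics

*Proof of Theorem 5.1.* Translate a UPL or RPL judgment by substituting its programs for its distinguished variables. Every rule then becomes derivable in PL.

- For variables, constants, projections and $\mathtt{return}$, the logical premise and the conclusion have the same translation. The same holds for the rules that pass from a unary to a relational judgment.
- Subsumption becomes modus ponens. The other structural rules become rules of natural deduction.
- For application, pairs, constructors, $\mathtt{bind}$ and $\mathtt{query}$, one premise is a universally quantified implication. Instantiate it at the immediate subterms and apply the other premises. For example, the premises of [u-BIND] become
$$\phi_1[e/\mathbf r]\qquad\text{and}\qquad\forall s.\ \phi_1[s/\mathbf r]\implies\phi_2[\mathtt{bind}\ s\ e'/\mathbf r],$$
and we take $s=e$. The one-sided rules are the same, and the two-sided rules instantiate variables for both sides. In [u-APP] the antecedent is read as $\phi'[x/\mathbf r]$.
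- For abstraction, use implication introduction, universal introduction and β-conversion.
- For case expressions, split on the scrutinee and reduce each branch.
- For $F=(\mathtt{letrec}\ f\,x=e)$, substitute $F$ for $f$ in the premise and rewrite $e[F/f]$ to $F\,x$. The result is the step of a strong induction on $|x|$. The two-sided rule uses nested induction on the two sizes.

Conversely, every well-typed $e$ satisfies $\Gamma\mid\Psi\vdash_{\rm UPL}e:\tau\mid\top$, by induction on its typing. Apply the rule for its outermost construct with all assertions equal to $\top$, treating primitives as constants. Subsumption passes between $\top$ and trivial formulas such as $\forall s.\,\top\implies\top$.

Given a PL proof of $\phi[e/\mathbf r]$, one more use of subsumption replaces $\top$ by $\phi$. For RPL, apply this to $e_1$ and the assertion $\phi[\mathbf r/\mathbf r_1,e_2/\mathbf r_2]$. Then use the rule that passes from unary to relational judgments, called [UHOL-L] by Aguirre et al. [2017]. ∎
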